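\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\Dc}{\overline{\mathbb D}}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\db}{\overline\partial}
\newcommand{\zb}{\overline z}
\newcommand{\Com}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}

\title[Commuting Toeplitz operators with one harmonic symbol]
{Commuting Toeplitz operators with one harmonic symbol on the Bergman and harmonic Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By turning the commutation relation into a partial differential equation, we answer in the negative a question posed by Axler, \v{C}u\v{c}kovi\'c and Rao in 2000. On the Bergman space, $T_{az+b\zb}$ with $ab\ne0$ commutes with a Toeplitz operator whose symbol is bounded and not harmonic if and only if $1/2<|a/b|<2$, and we determine all such symbols. We also prove that the answer is affirmative for $T_{z+\overline g}$ when $g$ is a polynomial of degree at least two with $|g'|<1$ on the closed disk. On the harmonic Bergman space, it is affirmative for every harmonic symbol whose analytic part is a nonconstant polynomial.
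\end{abstract}

\maketitle

\section{Introduction}\label{S1}

We write $dA$ for area measure on the unit disk $\D$, normalized to have total mass one. The analytic functions in $L^2(\D,dA)$ form the Bergman space $L_a^2$, and the harmonic ones form the harmonic Bergman space $L_h^2$. Denote the corresponding orthogonal projections by $P$ and $Q$. A function $\psi\in L^\infty(\D)$ is the symbol of two Toeplitz operators,
$$T_\psi u=P(\psi u)\quad (u\in L_a^2),\qquad \mathbb T_\psi u=Q(\psi u)\quad (u\in L_h^2).$$
The integral formula for $Q$ makes sense on $L^1(\D,dA)$. Hence $\mathbb T_\varphi\mathbb T_\psi$ is defined on harmonic polynomials even when $\varphi$ and $\psi$ are only square integrable.

On the Hardy space, Brown and Halmos \cite{BH} proved that two Toeplitz operators commute exactly when their symbols are both analytic, both co-analytic, or linearly dependent modulo constants. Axler and \v{C}u\v{c}kovi\'c \cite{AC} obtained the same answer on $L_a^2$ for two bounded harmonic symbols. On $L_h^2$, Choe and Lee \cite{CL} reduced the case of two harmonic symbols to that of one analytic and one co-analytic symbol, which was recently settled by Tian, Wang and Zhao \cite{TWZ}. Finite rank and compact commutators on $L_h^2$, again for two harmonic symbols, were then characterized in \cite{CHLZ}.

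Much less is known when one of the symbols is arbitrary. Put
$$\Com(\varphi)=\{\psi\in L^\infty(\D):\ T_\psi T_\varphi=T_\varphi T_\psi\}.$$
If $\varphi$ is nonconstant and radial, then $\Com(\varphi)$ consists of radial functions \cite{CR}. If $\varphi$ is nonconstant and analytic, then $\Com(\varphi)$ consists of analytic functions \cite{ACR}. The latter paper raised the following problem.

\begin{ques}\label{Q}
\emph{(Axler--\v{C}u\v{c}kovi\'c--Rao, 2000)} Let $\varphi$ be bounded and harmonic on $\D$, and neither analytic nor co-analytic. Is $\Com(\varphi)=\spn\{1,\varphi\}$?
\end{ques}

The earlier results on this question are affirmative, and they assume that $\psi=\sum_k\psi_k(r)e^{\mathrm ik\theta}$ is \emph{truncated above}, that is, $\psi_k=0$ for large $k$. Under this assumption, Louhichi, Rao and Yousef \cite{LRY} treated $\varphi=z+\zb$, and Le and Tikaradze \cite{LT} treated every $\varphi$ whose analytic part is a polynomial. On $L_h^2$, Iqtaish, Louhichi and Yousef \cite{ILY} treated $\varphi=z+\overline g$ under the same assumption, and Choe and Lee \cite{CL1} treated analytic $\varphi$ under a noncyclicity hypothesis.

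If $\varphi$ may jump on the boundary, then symmetry already produces an exception. The harmonic measure of an arc is invariant under a hyperbolic one-parameter group of automorphisms of $\D$, and all symbols invariant under that group give commuting Toeplitz operators \cite{V}. Our first theorem shows that the answer is negative even for the simplest smooth symbols, which have no such symmetry.

\begin{thm}\label{T1}
\emph{(i)} Let $s,\tau\in(-1,1)$ with $s\tau>0$, and put $\gamma=s\tau/(1-s\tau)$. Suppose that $s=\tau$ or that $\gamma$ is an integer. Then the inverse of $T_{1+s\tau-\tau z-s\zb}$ is the Toeplitz operator with the bounded symbol
$$\psi_{s,\tau}(z)=\frac{[(z-s)(\zb-\tau)]^{\gamma}}{[(1-\tau z)(1-s\zb)]^{\gamma+1}}.$$

\emph{(ii)} The space $\Com(z+\zb)$ is infinite dimensional. It consists of those $\psi\in L^\infty(\D)$ which satisfy $\psi(\zb)=\psi(z)$ and solve
\begin{equation}\label{half}
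y(1-|z|^2)\Delta\psi=2|z|^2\,\frac{\partial\psi}{\partial y}
\end{equation}
in the half-disk $\D^+=\{z=x+\mathrm iy\in\D:y>0\}$.
\end{thm}

For instance, $s=\tau=1/\sqrt2$ shows that
$$\frac{|\sqrt2\,z-1|^2}{|\sqrt2-z|^4}\in\Com(z+\zb).$$
The next theorem determines $\Com(\varphi)$ for a class of harmonic polynomials of every degree, with no truncation assumption.

\begin{thm}\label{T2}
Let $g$ be a polynomial of degree $m\geqslant1$ with $|g'|<1$ on $\Dc$, and let $\varphi=z+\overline g$.

\emph{(i)} If $m\geqslant2$, then $\Com(\varphi)=\spn\{1,\varphi\}$.

\emph{(ii)} If $m=1$ and $c=|g'|$, then $\dim\Com(\varphi)=2\lceil c/(1-c)\rceil$. A basis of $\Com(z+c\zb)$ is formed by $1$, $z+c\zb$ and the functions $\psi_{c\tau,\tau}$ with $c\tau^2=k/(k+1)$, where $k$ is an integer and $1\leqslant k<c/(1-c)$.
\end{thm}

Taking adjoints, rotations and scalar multiples, we obtain a complete answer for linear symbols.

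\begin{cor}
Let $\varphi=az+b\zb$ with $ab\neq0$. Then
$$\dim\Com(\varphi)=2\left\lceil\frac{\min\{|a|,|b|\}}{\big||a|-|b|\big|}\right\rceil,$$
where the right side means $\infty$ if $|a|=|b|$. Thus Question \ref{Q} has a negative answer for $\varphi$ if and only if $1/2<|a/b|<2$.
\end{cor}

All of these exceptions disappear on the harmonic Bergman space.

\begin{thm}\label{T3}
Let $\varphi=f+\overline g$, where $f$ is a nonconstant analytic polynomial and $g\in L_a^2$. Let $\psi$ be any function in $L^2(\D,dA)$. Then $\mathbb T_\varphi\mathbb T_\psi=\mathbb T_\psi\mathbb T_\varphi$ if and only if $\psi\in\spn\{1,\varphi\}$.
\end{thm}

This removes the harmonicity of $\psi$ from the theorem of Choe and Lee \cite{CL} on harmonic polynomial symbols. It also removes the truncation assumption and the restriction $f=z$ from \cite{ILY}.

Our starting point is the familiar description of Toeplitz operators with harmonic polynomial symbols by first order differential operators; see \cite{SZ,GZZ}. In Section \ref{S2} we use it to derive a second order equation for $\psi$, and Theorem \ref{T1} follows in Section \ref{S3}. In Section \ref{S4} we attach to $T_\psi$ its eigenvalue function, as in Cowen--Douglas theory \cite{CD}, and continue this function to the whole plane as a quotient of periods of closed differential forms. The use of closed forms with a spectral parameter is in the spirit of \cite{F}. Section \ref{S5} proves Theorem \ref{T3} and can be read independently.

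\section{Preliminaries}\label{S2}

In Sections \ref{S2}--\ref{S4}, $g$ is a polynomial of degree $m\geqslant1$, normalized by $g(0)=0$. We put $\varphi=z+\overline g$ and $T=T_\varphi$. With $z^*=1/\zb$, define
$$G(z)=\overline{g(z^*)},\qquad \Phi(z)=z+G(z),\qquad \Psi(z)=\Phi(z^*)=\frac1{\zb}+\overline{g(z)}.$$
Away from $0$, the function $\Phi$ is analytic and $\Psi$ is co-analytic. Both equal $\varphi$ on $\partial\D$. Let $\partial$ and $\db$ be the Wirtinger derivatives, and set
$$L=\Phi\partial+G',\qquad M=\Psi\db-\zb^{-2},\qquad \LL=L\db-M\partial.$$
Functions on $\D$ are extended by zero and are differentiated as distributions on $\CC$. We write $\one$ for the characteristic function of $\D$.

\begin{lem}\label{L1}
If $p$ is a polynomial divisible by $z^m$, then $Tp'=Lp$. If $q$ is analytic near $\Dc$ and $q(0)=0$, then $\overline{T^*q'}=M\overline q$. Moreover, $1$ is a cyclic vector for $T$, and no nonzero polynomial annihilates $T$.
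\end{lem}

\begin{proof}
The standard formula for $P(z^k\zb^j)$ gives $T_{\zb^j}(z^k)'=(z^{k-j})'$ for $k\geqslant j\geqslant1$. Thus $Tp'=zp'+(Gp)'$ and $T^*q'=(q/z)'+gq'$. The last assertion holds because $T^k1$ is a monic polynomial of degree $k$.
\end{proof}

We shall need symbols that are singular at the origin. A \emph{generalized symbol} of a bounded operator $X$ on $L_a^2$ is a distribution $\xi$ supported in $\Dc$, which is a locally bounded function on $\CC\setminus\{0\}$, such that
$$\langle Xp,q\rangle=\xi(p\overline q)$$
for all polynomials $p,q$ vanishing to sufficiently high order at $0$. Polynomials in $z$ and $\zb$ are dense in $C^\infty(\CC)$, so $X$ determines $\xi$ on $\CC\setminus\{0\}$.

\begin{lem}\label{L2}
Suppose that $X$ commutes with $T$ and has a generalized symbol $\xi$. Then
\begin{equation}\label{pde}
(\Phi-\Psi)\partial\db\xi+\db\xi-\overline{g'}\,\partial\xi=0\quad\text{on }\CC\setminus\{0\}.
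\end{equation}
Moreover, $XT$ has a generalized symbol $\xi_1$, and
\begin{equation}\label{next}
d\xi_1=(\Phi\partial\xi+\xi)\,dz+(\Psi\db\xi+\overline{g'}\xi)\,d\zb\quad\text{on }\CC\setminus\{0\}.
\end{equation}
\end{lem}

\begin{proof}
For polynomials $p,q$ vanishing to high order at $0$, Lemma \ref{L1} gives
\begin{equation}\label{comm}
\langle (XT-TX)p',q'\rangle=\xi\big(\LL(p\overline q)\big).
\end{equation}
So for large $N$ the distribution $u\mapsto\xi(\LL(|z|^{2N}u))$ is zero. The formal transposes of $L$ and $M$ are $-(\Phi\partial+1)$ and $-(\Psi\db+\overline{g'})$. Hence
$$\db(\Phi\partial\xi+\xi)-\partial(\Psi\db\xi+\overline{g'}\xi)=0\quad\text{on }\CC\setminus\{0\}.$$
This is \eqref{pde}. It also says that the right side $\omega$ of \eqref{next} is closed.

Distributions can be divided by powers of $z$ and $\zb$, so all the products below extend across $0$ as distributions. Let $v$ be the convolution of an extension of $-G'\xi$ with the fundamental solution $1/(\pi\zb)$ of $\partial$. Then $v$ is locally bounded off $0$, is co-analytic outside $\Dc$, and vanishes at infinity. Off $0$ we have $\partial(\Phi\xi+v)=\Phi\partial\xi+\xi$, so that
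$$\omega-d(\Phi\xi+v)=h\,d\zb.$$
Since $\omega$ is closed, $h$ is co-analytic on $\CC\setminus\{0\}$. It has at most a pole at $0$, because it extends as a distribution, and it is $O(|z|^{-2})$ at infinity. Therefore $h=\db v_1$, where $v_1$ is a polynomial in $1/\zb$ without constant term.

Let $\xi_1$ be an extension of $\Phi\xi+v+v_1$ across $0$. It satisfies \eqref{next}. Outside $\Dc$ it is constant and tends to zero at infinity, so it is supported in $\Dc$. Finally, if $p$ and $q$ vanish to high order at $0$, then
$$\xi_1(p'\overline{q'})=-(\partial\xi_1)(p\overline{q'})=\xi\big((Lp)\overline{q'}\big)=\langle XTp',q'\rangle.$$
Thus $\xi_1$ is a generalized symbol of $XT$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Write $\psi=\psi_{s,\tau}$, $u=1+s\tau-\tau z-s\zb$ and $U=(1-\tau z)(1-s/z)$. The function $\psi$ is continuous on $\Dc$ and has an integrable gradient in $\D$. On $\partial\D$ we have $(z-s)(\zb-\tau)=(1-\tau z)(1-s\zb)=U$, so $U\psi=1$ there. Since $\gamma=(\gamma+1)s\tau$, in $\D$ we have
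$$\frac{\partial\psi}{\psi}=\frac{\gamma}{z-s}+\frac{(\gamma+1)\tau}{1-\tau z}=\frac{\tau}{U}.$$
Let $p,q$ be polynomials with $p(0)=0$. From $T_{\zb}p'=(p/z)'$ we get $T_up'=(Up)'+\tau p$, and hence $\psi\,T_up'=\partial(\psi Up)$ in $\D$. By Green's theorem, the integral of $\partial F$ over $\D$ depends only on the boundary values of $F$. Therefore
$$\langle T_\psi T_up',q\rangle=\int_\D\partial(\psi Up\overline q)\,dA=\int_\D\partial(p\overline q)\,dA=\langle p',q\rangle.$$
So $T_\psi T_u=I$. Interchanging $s$ and $\tau$ replaces $\psi$ and $u$ by their conjugates, and taking adjoints then gives $T_uT_\psi=I$.

(ii) Now let $g=z$. By (i), $\psi_{s,s}$ is the symbol of $s^{-1}(s+s^{-1}-T)^{-1}$ for $0<s<1$. These operators commute with $T$, and they are linearly independent by the last assertion of Lemma \ref{L1}. So $\Com(\varphi)$ is infinite dimensional.

With $r=|z|$ we have $\Phi-\Psi=2\mathrm iy(1-r^{-2})$, so that \eqref{pde} becomes \eqref{half}. Thus every $\psi\in\Com(\varphi)$ solves \eqref{half}. Furthermore, $T$ is self-adjoint and $z^k=\pi_k(T)1$ for real polynomials $\pi_k$. Hence
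$$\int_\D\psi z^j\zb^k\,dA=\langle T_\psi\pi_j(T)\pi_k(T)1,1\rangle$$
is symmetric in $j$ and $k$, which gives $\psi(\zb)=\psi(z)$.

Conversely, let $\psi$ be bounded, even in $y$, and a solution of \eqref{half} in $\D^+$. Then $\int\psi\LL w\,dA=0$ for $w\in C_c^\infty(\D^+)$. Formula \eqref{comm} holds for $X=T_\psi$ and $\xi=\psi$ as soon as $p(0)=q(0)=0$, so we must show that $\int_\D\psi\LL(p\overline q)\,dA=0$ for such $p,q$. In polar coordinates,
$$2\mathrm i\LL=\frac{y(1-r^2)}{r^2}\Delta-\frac{2y}{r^3}\frac{\partial}{\partial r}+\frac{2x}{r^4}\frac{\partial}{\partial\theta}.$$
This operator reverses parity in $y$, so only the odd part $w$ of $p\overline q$ contributes. It is therefore enough to prove that $\int_{\D^+}\psi\LL w\,dA=0$ when $w$ is $yr^2$ times a polynomial in $x,y$.

Fix a smooth function $\eta$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $w_\varepsilon=\eta(y/\varepsilon)w$. On $\D^+$, the function $w-w_\varepsilon$ vanishes for $y\geqslant2\varepsilon$. Its first derivatives are $O(r^2)$ and its second derivatives are $O(r^2/y)$, uniformly in $\varepsilon$. Hence $\LL(w-w_\varepsilon)$ is uniformly bounded, and it tends to $0$ in $L^1(\D^+)$.

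Next fix $\varepsilon$, put $\rho=1-r$, and let $\vartheta(\rho)=1-\eta(\log\rho/\log\delta)$ for small $\delta>0$. Then $\vartheta w_\varepsilon\in C_c^\infty(\D^+)$ and
$$2\mathrm i\big[\LL(\vartheta w_\varepsilon)-\vartheta\LL w_\varepsilon\big]=2yw_\varepsilon\,(\rho\vartheta')'+O\big(\rho|\vartheta'|+\rho^2|\vartheta''|\big).$$
The right side has $L^1$ norm $O(1/|\log\delta|)$. Letting $\delta\to0$ gives $\int_{\D^+}\psi\LL w_\varepsilon\,dA=0$. Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\begin{remark}
Composing symbols with an automorphism of $\D$ amounts to a unitary equivalence of the Toeplitz operators on $L_a^2$. The case $s=\tau=1/\sqrt2$ thus yields
$$|z|^2|\sqrt2-z|^2\in\Com\Big(\re\frac{1-\sqrt2\,z}{\sqrt2-z}\Big).$$
So Question \ref{Q} has a negative answer even if $\psi$ is required to be a polynomial in $z$ and $\zb$.
\end{remark}

\section{Proof of Theorem \ref{T2}}\label{S4}

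In this section $|g'|<1$ on $\Dc$. Consequently $|G'(z)|<1$ and $|G(z)|<1/|z|$ for $|z|\geqslant1$, and $\varphi$ maps $\Dc$ homeomorphically, preserving orientation, onto the closure of a smooth Jordan domain $\Omega$.

The function $\Phi-\lambda$ has $m+1$ zeros, all nonzero, and the argument principle locates them. If $\lambda\in\Omega$, they all lie in $\D$. If $\lambda\notin\Omega$, then $m$ of them, say $z_1,\dots,z_m$, lie in $\D$. The remaining zero $t$ is simple and satisfies $|t|\geqslant1$, with equality exactly when $\lambda\in\partial\Omega$. In this case $t^*$ is the only zero of $\Psi-\lambda$ in $\Dc$. Since the sum of all the zeros of $\Phi-\lambda$ is $\lambda$,
\begin{equation}\label{small}
|z_1+\dots+z_m|=|\lambda-t|=|G(t)|<|t^*|.
\end{equation}

For $\lambda\in\Omega$, the polynomial $1-\overline\lambda z+zg=z\,\overline{(\Psi-\lambda)}$ has no zeros in $\Dc$. So the problem
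$$z(1-\overline\lambda z+zg)q'=q,\qquad q(0)=0,\quad q'(0)=1,$$
has a solution $q_\lambda$ that is analytic near $\Dc$ and depends analytically on $\overline\lambda$.

\begin{lem}\label{L3}
For $\lambda\in\Omega$ we have $\ker(T-\lambda)^*=\CC q_\lambda'$, and these kernels span a dense subspace of $L_a^2$. For $\lambda\notin\overline\Omega$, the operator $T-\lambda$ is invertible.
\end{lem}

\begin{proof}
By Lemma \ref{L1}, $q_\lambda'$ lies in the kernel, and the kernel is at most one dimensional because $T$ is cyclic.

We next prove a strict form of hyponormality (compare \cite{S}). Let $p$ be a polynomial with $p(0)=0$, and let $w$ be $\overline gp$ minus the harmonic extension of its boundary values. Since $w=0$ on $\partial\D$, Green's theorem gives $\partial w=(I-P)(\overline gp')$, $\partial\overline w=(I-P)(g'\overline p)$ and $\|\partial w\|=\|\partial\overline w\|$. Hence $\|(I-P)(\overline gp')\|\leqslant\|g'\|_\infty\|p\|$, and equality holds when $g$ is replaced by $z$. It follows that
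$$\|Tp'\|^2-\|T^*p'\|^2=\|(I-P)(\zb p')\|^2-\|(I-P)(\overline gp')\|^2\geqslant(1-\|g'\|_\infty^2)\|p\|^2.$$
By continuity, $\|Tv\|>\|T^*v\|$ for every $v\neq0$. In particular, $T$ has no eigenvalues. For $\lambda\notin\varphi(\partial\D)=\partial\Omega$, the operator $T-\lambda$ is Fredholm, and its index is minus the winding number of $\varphi|_{\partial\D}$ about $\lambda$ (see \cite{StZ}). So it is invertible when $\lambda\notin\overline\Omega$.

Let $\mathcal N$ be the orthogonal complement of $\{q_\mu':\mu\in\Omega\}$. It is invariant under $T$. If $v\in\mathcal N$ and $\lambda\notin\partial\Omega$, then $v=(T-\lambda)u$ for a unique $u$. We have $(\mu-\lambda)\langle u,q_\mu'\rangle=0$ for all $\mu\in\Omega$, so $u\in\mathcal N$. Thus the spectrum of $T|_{\mathcal N}$ lies in $\partial\Omega$. By Putnam's theorem \cite{P}, a hyponormal operator whose spectrum has area zero is normal. Therefore $\|Tv\|=\|(T|_{\mathcal N})^*v\|\leqslant\|T^*v\|$ for $v\in\mathcal N$, and $\mathcal N=\{0\}$.
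\end{proof}

Fix $\psi\in\Com(\varphi)$. By Lemma \ref{L3},
\begin{equation}\label{H}
T_\psi^*q_\lambda'=\overline{H(\lambda)}\,q_\lambda'\qquad(\lambda\in\Omega),
\end{equation}
where $H(\lambda)=\langle T_\psi1,q_\lambda'\rangle$ is analytic and bounded by $\|T_\psi\|$. We now introduce the periods that will continue $H$ beyond $\Omega$.

For $\lambda\in\CC$, let $Z_\lambda$ be the finite set consisting of $0$ and the zeros of $\Phi-\lambda$ and $\Psi-\lambda$. On $\CC\setminus Z_\lambda$ consider the multivalued functions
$$E=\exp\Big(-\int\frac{G'\,dz}{\Phi-\lambda}\Big),\qquad F=\exp\Big(\int\frac{d\zb}{\zb^2(\Psi-\lambda)}\Big),\qquad \chi=EF.$$
They satisfy $\partial((\Phi-\lambda)E)=E$ and $\db((\Psi-\lambda)F)=\overline{g'}F$. Together with \eqref{pde}, this shows that every branch of
$$\Theta_\psi=\chi\big[(\Psi-\lambda)\partial\psi\,dz+(\Phi-\lambda)\db\psi\,d\zb\big]$$
is a closed form with distribution coefficients. It vanishes outside $\Dc$.

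Call a path $\sigma$ in $\CC\setminus Z_\lambda$ \emph{admissible} if both of its endpoints lie outside $\Dc$. Continue $\chi$ along $\sigma$ from the initial value $1$, and continue a local primitive of $\Theta_\psi$ with it. The primitive is constant near each endpoint. We call its increment the \emph{period} $J_\psi(\sigma,\lambda)$. Equivalently, $J_\psi(\sigma,\lambda)$ is the integral along $\sigma$ of the convolution of $\Theta_\psi$ with any mollifier of small enough support. The period is linear in $\psi$, is invariant under homotopy, and is locally analytic in $\lambda$ for fixed $\sigma$.

The periods of $\one\in\Com(\varphi)$ can be computed. Along $\partial\D$ we have $d\zb/\zb^2=-dz$, so $C=(\varphi-\lambda)\chi$ is locally constant there, and $\Theta_\one=C\,d\one$. By a \emph{crosscut} we mean an admissible simple arc that enters $\D$ once and leaves it once. Suppose that the only points of $Z_\lambda\cap\Dc$ on one side of a crosscut $\sigma$, apart from possibly $0$, are zeros of $\Phi-\lambda$ at which $\Psi\ne\lambda$. Let $S(\lambda)$ be their sum, counted with multiplicity. The function $\chi$ is single-valued around $0$, and a circuit around these zeros multiplies it by $\exp\oint dz/(\Phi-\lambda)=\exp(2\pi\mathrm iS'(\lambda))$. Hence
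\begin{equation}\label{J1}
J_\one(\sigma,\lambda)=C\big(1-e^{\pm2\pi\mathrm iS'(\lambda)}\big),
\end{equation}
where $C\neq0$ is evaluated at the point of entry and the sign depends on the orientation.

\begin{lem}\label{L4}
If $\lambda\in\Omega$, then $J_\psi(\sigma,\lambda)=H(\lambda)J_\one(\sigma,\lambda)$ for every admissible $\sigma$.
\end{lem}

\begin{proof}
Put $\xi=\psi-H(\lambda)\one$. Near $\Dc$, every branch of $F$ is a constant multiple of $\overline{q_\lambda}$, so we may take $F=\overline{q_\lambda}$. By \eqref{H}, $\int\xi(\db F)p\,dA=0$ for all analytic polynomials $p$. Hence the Cauchy transform $V$ of $\xi\db F$, which satisfies $\db V=\xi\db F$, vanishes outside $\Dc$. Let
$$W=(\Phi-\lambda)E\,(F\xi-V).$$
Then $\db W=(\Phi-\lambda)\chi\db\xi$. Therefore $\Theta_\xi-dW=Eh\,dz$, where $h$ is a single-valued distribution on $\CC\setminus Z_\lambda$ that vanishes outside $\Dc$. This form is closed, so $h$ is analytic, and hence $h=0$. Thus $\Theta_\xi=dW$. Since $W$ vanishes outside $\Dc$, all periods of $\xi$ are zero.
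\end{proof}

\begin{lem}\label{L5}
The function $H$ extends meromorphically to $\CC$. The identity in Lemma \ref{L4} holds at every $\lambda$ that is not a pole of $H$.
\end{lem}

\begin{proof}
\textbf{Step 1.} \emph{For each $\lambda_0\notin\Omega$ there is a crosscut $\sigma_0$ such that $J_\one(\sigma_0,\cdot)$ does not vanish identically near $\lambda_0$.}

By \eqref{small}, some zero of $\Phi-\lambda_0$ in $\D$, say $z_1$, differs from $t^*$. Let $\sigma_0$ separate $z_1$ from the rest of $Z_{\lambda_0}\cap\Dc$. If \eqref{J1} vanished identically, then $S$ would be an affine function of $\lambda$. Continue $S$ to infinity in $\CC\setminus\overline\Omega$, avoiding the critical values of $\Phi$. It remains a sum of zeros lying in $\D$, and these tend to $0$. So $S\equiv0$. This is impossible, because $S(\lambda_0)$ is a positive multiple of $z_1\ne0$.

\textbf{Step 2.} \emph{Only finitely many $z$ with $0<|z|<1$ satisfy $\Phi(z)=\Phi(z^*)$.}

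If $m=1$, the equation says that $zz^*=\overline{g'}$, which is impossible since $|zz^*|=1$. Let $m\geqslant2$, and put $\Phi^\sharp=1/z+g$. A solution also satisfies $\Phi^\sharp(z)=\Phi^\sharp(z^*)$. So it suffices to show that $z$ is a rational function of $\Phi$ and $\Phi^\sharp$. By L\"uroth's theorem, the field $\CC(\Phi,\Phi^\sharp)$ is generated by one rational function $R$, and we may assume that $R(\infty)=\infty$. Write $\Phi=R_1\circ R$ and $\Phi^\sharp=R_2\circ R$. The first identity shows that the pole of $R$ at $\infty$ is simple and that $R$ has no poles outside $\{0,\infty\}$. The second then shows that $R_2$ has a pole of order $m$ at $\infty$. Since the pole of $\Phi^\sharp$ at $0$ is simple, $R(0)\neq\infty$. So $R$ has degree one, as required.

\textbf{Step 3.} \emph{Continuation.} Let $\Sigma$ be the finite set consisting of the critical values of $\Phi$ and its values at the points of Step 2. Call $\lambda_0$ \emph{good} if there is a meromorphic function $h$ near $\lambda_0$ with the following property: for all $\lambda$ near $\lambda_0$ that are neither in $\partial\Omega$ nor poles of $h$,
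$$J_\psi(\sigma,\lambda)=h(\lambda)J_\one(\sigma,\lambda)\quad\text{for every admissible }\sigma.$$
The good points form an open set, which contains $\Omega$ by Lemma \ref{L4}.

Let $\lambda_0\notin\Omega\cup\Sigma$ be a limit of good points. The set $Z_{\lambda_0}\cap\Dc$ consists of the $m+2$ distinct points $0,z_1,\dots,z_m,t^*$. Choose crosscuts $\sigma_1,\dots,\sigma_{m+2}$ that cut off disjoint pieces of $\Dc$, each containing one of these points. If $\lambda_0\in\partial\Omega$, the crosscut for $t^*=t$ is a small arc around this boundary point.

For $\lambda\notin\partial\Omega$ in a small disk about $\lambda_0$, the set $Z_\lambda\cap\Dc$ still consists of one point in each piece. Indeed, when $\lambda_0\in\partial\Omega$, the zero of $\Phi-\lambda$ near $t$ and its reflection lie on opposite sides of $\partial\D$. So every admissible path is homotopic in $\CC\setminus Z_\lambda$ to a concatenation of the $\sigma_j^{\pm1}$ and of paths outside $\Dc$. The latter have period zero. Consequently, all periods of $\psi-h(\lambda)\one$ vanish as soon as its periods over the $\sigma_j$ do.

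Take $\sigma_0$ from Step 1. The analytic functions
$$J_\psi(\sigma_j,\lambda)J_\one(\sigma_0,\lambda)-J_\psi(\sigma_0,\lambda)J_\one(\sigma_j,\lambda)$$
vanish near the good points of our disk, hence on the whole disk. So $\lambda_0$ is good, with
\begin{equation}\label{ratio}
h(\lambda)=J_\psi(\sigma_0,\lambda)/J_\one(\sigma_0,\lambda).
\end{equation}
Since $\CC\setminus\Sigma$ is connected, all of its points are good. Near any $\lambda_0\notin\Omega$, whether or not $\lambda_0\in\Sigma$, Step 1 shows that the functions $h$, and $H$ itself, agree with the meromorphic function \eqref{ratio}. They therefore fit together to give the desired extension. The identity extends to $\partial\Omega$ by continuity.
\end{proof}

\begin{lem}\label{L6}
The function $H$ is rational, has no poles in $\overline\Omega$, and satisfies $T_\psi=H(T)$. Its polynomial part has degree at most $1+1/m$.
\end{lem}

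\begin{proof}
We claim that
\begin{equation}\label{growth}
H(\lambda)=O\big(|\lambda|^{1+1/m}\log|\lambda|\big)\qquad(\lambda\to\infty).
\end{equation}
It suffices to prove this along sequences on which $\lambda/|\lambda|$ converges. Put $\varepsilon=|\lambda|^{-1/m}$. Suitably numbered, the points $z_j/\varepsilon$ converge to $m$ distinct points on a circle centered at $0$. If $m\geqslant2$, then $t^*/\varepsilon\to0$. If $m=1$, then $t^*/\varepsilon$ has a unimodular limit, while the limit of $z_1/\varepsilon$ has modulus $|g'|<1$. In both cases some line $\ell$, not passing through $0$, strictly separates the limit of $z_1/\varepsilon$ from the other limits. Let $\sigma$ be the part of $\varepsilon\ell$ in $|z|\leqslant2$.

Use the factorization $\Phi-\lambda=(z-t)\prod_j(1-z_j/z)$ at $z$ and at $z^*$. It shows that, within distance $\delta\varepsilon$ of $\sigma$ for a small fixed $\delta$,
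$$|z|\gtrsim\varepsilon,\qquad|\Phi-\lambda|\gtrsim|\lambda|,\qquad|\Psi-\lambda|\gtrsim|\lambda|.$$
Thus $|d\chi/\chi|\lesssim|\lambda|^{-1}|z|^{-m-1}$ there, and integration gives $|\chi|\asymp1$. The form $\Theta_\psi$ has the same period as
$$\Theta_\psi+\lambda\,d(\chi\psi)=\chi\big(\Psi\partial\psi\,dz+\Phi\db\psi\,d\zb\big)+\lambda\psi\,d\chi.$$
Mollify this form at scale $\delta\varepsilon$ and integrate by parts to remove the derivatives from $\psi$. Since $\psi$ is bounded and $|\Phi|+|\Psi|\lesssim|z|^{-m}$, the result is $O(\varepsilon^{-1}|z|^{-m})$ on $\sigma$. Hence
$$|J_\psi(\sigma,\lambda)|\lesssim\varepsilon^{-1}\int_\sigma|z|^{-m}|dz|\lesssim|\lambda|\log|\lambda|.$$
On the other hand, $|S'(\lambda)|=1/|\Phi'(z_1)|\asymp|\lambda|^{-1-1/m}$, and $|C|\asymp|\lambda|$ in \eqref{J1}. So $|J_\one(\sigma,\lambda)|\asymp|\lambda|^{-1/m}$. This proves \eqref{growth}.

It follows that $H$ is rational, with the stated bound on the degree. It is bounded on $\Omega$, so it has no poles in $\overline\Omega$, and $H(T)$ is defined by Lemma \ref{L3}. The operators $H(T)^*$ and $T_\psi^*$ agree on all the vectors $q_\lambda'$, so they are equal.
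\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Let $m\geqslant2$. By Lemma \ref{L6}, it suffices to show that $H$ has no poles in $\CC$. Suppose that $\lambda\notin\overline\Omega$ is a pole. There are polynomials $p_1,p_2$ with $p_1(\mu)H(\mu)+p_2(\mu)=1/(\mu-\lambda)$. By repeated use of Lemma \ref{L2}, the operator
$$X=(T-\lambda)^{-1}=T_\psi p_1(T)+p_2(T)$$
has a generalized symbol $\xi$. Since $XT=I+\lambda X$, formula \eqref{next} gives
$$(\Phi-\lambda)\partial\xi+\xi=\partial\one,\qquad(\Psi-\lambda)\db\xi+\overline{g'}\xi=\db\one\qquad\text{on }\CC\setminus\{0\}.$$
So $\xi$ does not vanish identically on $\D\setminus Z_\lambda$, and there it is a nonzero constant multiple of
\begin{equation}\label{res}
\exp\Big(-\int\frac{dz}{\Phi-\lambda}\Big)\exp\Big(-\int\frac{\overline{g'}\,d\zb}{\Psi-\lambda}\Big).
\end{equation}
In particular, \eqref{res} is single-valued and bounded near each $z_j$.

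The second factor is regular and nonzero in $\D$ except at $t^*$, where it behaves like $(\zb-\overline{t^*})^\beta$ with $\beta=1/\Phi'(t)-1$. At a multiple zero of $\Phi-\lambda$, the first factor would grow faster than any power along some ray. So the $z_j$ are simple, and near $z_j$ the first factor behaves like $(z-z_j)^{k_j}$ with $k_j=-1/\Phi'(z_j)\neq0$. It follows that $k_j$ is a positive integer whenever $z_j\neq t^*$.

Compare the coefficients of $z^{-1}$ and $z^{-2}$ at infinity in
$$\frac1{\Phi-\lambda}=\frac{1+\beta}{z-t}-\sum_{j=1}^m\frac{k_j}{z-z_j}.$$
This gives $\beta=\sum k_j$ and $\sum z_j=\lambda-t=\sum k_j(t-z_j)$. Put $\rho=|t|>1$ and $w_j=z_j\overline t/\rho$. By \eqref{small},
\begin{equation}\label{B}
B:=\re\sum_{j=1}^mw_j=\re\sum_{j=1}^mk_j(\rho-w_j)<\frac1\rho.
\end{equation}

\textbf{Case 1.} No $z_j$ equals $t^*$. Then every $k_j\geqslant1$, so $B\geqslant m\rho-B$. Thus $B\geqslant\rho$, contrary to \eqref{B}.

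\textbf{Case 2.} One zero, say $z_1$, equals $t^*$. Then $w_1=1/\rho$. Boundedness near $t^*$ gives $\re(k_1+\beta)\geqslant0$, that is, $\re k_1\geqslant-\frac12\sum_{j\geqslant2}k_j$. Therefore
$$B\geqslant\sum_{j=2}^mk_j\Big(\frac{\rho+\rho^{-1}}2-\re w_j\Big)\geqslant\sum_{j=2}^m(1-\re w_j)=m-1+\frac1\rho-B.$$
Thus $B\geqslant\frac12(1+\rho^{-1})$, again contrary to \eqref{B}. This proves (i).

(ii) After a rotation and multiplication by a constant, $\varphi=z+c\zb$ with $0<c<1$. For $\lambda=t+c/t\notin\overline\Omega$ we have $z_1=c/t\neq t^*$. Formula \eqref{J1} applies to a crosscut separating $z_1$ from $t^*$, with
$$S'(\lambda)=\frac1{\Phi'(z_1)}=-\frac{c}{t^2-c}.$$
This function of $\lambda$ has nonzero derivative. By Lemma \ref{L5}, the poles of $H$ are therefore simple, and they can occur only where $c/(t^2-c)$ is an integer $k$. Then $t^2=c(k+1)/k$, and $|t|>1$ means that $1\leqslant k<c/(1-c)$. There are $2\lceil c/(1-c)\rceil-2$ such values of $\lambda$. For each of them, Theorem \ref{T1}(i) with $\tau=1/t$ and $s=c\tau$ gives
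$$T_{\psi_{c\tau,\tau}}=t(\lambda-T)^{-1}.$$
So these functions belong to $\Com(\varphi)$. After subtracting a linear combination of them from $\psi$, we may assume by Lemma \ref{L6} that $H$ is a polynomial of degree at most two.

Testing on monomials, as in \cite{LRY}, shows that $T^2$ is the Toeplitz operator with the unbounded integrable symbol
$$z^2+c^2\zb^2+c\,(|z|^2+1+\log|z|^2).$$
An integrable function on $\D$ is determined by its moments, and $\psi$ is bounded. Hence $\deg H\leqslant1$, and the listed functions span $\Com(\varphi)$. They are linearly independent because no nonzero polynomial annihilates $T$.
\end{proof}

\begin{remark}
Some restriction on $g$ is necessary in Theorem \ref{T2}(i). Let $u=\frac23\zb-2+2z-\frac34z^2$ and
$$U=\frac{(2-3z)(4-6z+3z^2)}{12z},\qquad\psi=\frac{12(2-3z)^2(3-6\zb+4\zb^2)}{(4-6z+3z^2)^2(2\zb-3)^3}.$$
Then $U=u$ and $U\psi=1$ on $\partial\D$, and $U\partial\psi=-\psi\,\partial u$ in $\D$. The proof of Theorem \ref{T1}(i) gives $T_\psi T_u=I$. Since $T_u$ has index zero, $T_\psi=T_u^{-1}$. Taking adjoints, we see that the conclusion of Theorem \ref{T2}(i) fails for $g=3z-\frac98z^2$. We have not determined $\Com(\varphi)$ for all harmonic polynomials $\varphi$.
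\end{remark}

\section{Proof of Theorem \ref{T3}}\label{S5}

We show that $\psi$, multiplied by a suitable co-analytic polynomial, is automatically truncated above. We then examine the top Fourier coefficient of this product, in the manner of \cite{LRY,LT}.

\begin{proof}[Proof of Theorem \ref{T3}]
Sufficiency is obvious, so suppose that the operators commute. Let $e_j=z^j$ for $j\geqslant0$ and $e_j=\zb^{|j|}$ for $j<0$. Write $\varphi=\sum_{j\leqslant n}c_je_j$, where $n\geqslant1$ and $c_n\ne0$. By the formula for $Q(z^p\zb^q)$ (see \cite[Lemma 2.1]{TWZ}), $Q(e_je_k)=w(j,k)e_{j+k}$, where
$$w(j,k)=1\quad\text{if }jk\geqslant0,\qquad w(j,k)=\frac{|j+k|+1}{\max\{|j|,|k|\}+1}\quad\text{if }jk<0.$$
Since $Q$ is self-adjoint and commutes with complex conjugation, the hypothesis gives
\begin{equation}\label{sym}
\int_\D\psi\,v\,Q(\varphi u)\,dA=\int_\D\psi\,u\,Q(\varphi v)\,dA
\end{equation}
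for all harmonic polynomials $u,v$. Define
$$h=\psi\sum_{j=1}^njc_j\zb^{\,n-j},\qquad\mu(k,l)=\int_\D\psi e_k\zb^l\,dA,\qquad\nu(k,l)=\int_\D he_k\zb^l\,dA$$
for $k\in\mathbb Z$ and $l\geqslant0$. Taking $u=e_k$ and $v=\zb^l$ with $l\geqslant n$ in \eqref{sym}, we get
\begin{equation}\label{mu}
\sum_{j\leqslant n}c_jw(j,k)\mu(k+j,l)=\sum_{j\leqslant n}c_j\mu(k,l-j)-\frac{\nu(k,l-n)}{l+1}.
\end{equation}
The series converge because $\varphi$ and $\psi$ are square integrable. Replace $l$ by $l+n-i$, multiply by $ic_i$, and sum over $1\leqslant i\leqslant n$. For $k\in\mathbb Z$ and $l\geqslant n$ this yields
\begin{equation}\label{nu}
\sum_{j\leqslant n}c_jw(j,k)\nu(k+j,l)=\sum_{j\leqslant n}c_j\nu(k,l-j)-\sum_{j=1}^n\frac{jc_j\,\nu(k,l-j)}{l+n-j+1}.
\end{equation}

For $k\leqslant0$, both $\mu(k,l)$ and $\nu(k,l)$ depend only on $l-k$. Take $k=-p$ with $p>n$, and $l=n$, in \eqref{mu}. Since $w(j,-p)=1-j/(p+1)$ for $1\leqslant j\leqslant n$, the equation reduces to
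$$\frac{\nu(-p,0)}{p+1}=\frac{\nu(-p,0)}{n+1}.$$
So $\nu(-p,0)=0$, which proves
\begin{equation}\label{band}
\nu(k,l)=0\quad\text{whenever }l-k>n
\end{equation}
in the case $k\leqslant0$. The general case follows by induction on the first index. Indeed, let $k+n\geqslant1$ and $l>k+2n$. By the induction hypothesis, every term of \eqref{nu} vanishes except possibly $c_nw(n,k)\nu(k+n,l)$, so this term vanishes too.

Write $h=\sum_dh_d(r)e^{\mathrm id\theta}$. For $k\geqslant k_0:=\max\{0,-d\}$,
$$\nu(k,k+d)=2\int_0^1h_d(r)r^{2k+d+1}\,dr.$$
Thus \eqref{band} and the Weierstrass theorem give $h_d=0$ for $d>n$.

Assume that $\psi\ne0$, and let $d$ be the largest index with $h_d\neq0$. Then $\nu(k,l)=0$ for $l-k>d$. Put $x_k=(k+d+1)\nu(k,k+d)$ for $k\geqslant-d$. When $l=k+d+n$, only the terms with $j=n$ survive in \eqref{nu}, and we obtain
\begin{equation}\label{top}
w(n,k)\,x_{k+n}=x_k\qquad(k\geqslant-d).
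\end{equation}
So $x_k$ has a constant value $C$ on $k=k_0,k_0+n,k_0+2n,\dots$. This says that the integrable function $(h_d(r)-Cr^d)r^{2k_0+d+1}$ annihilates all polynomials in $r^{2n}$. Hence $h_d(r)=Cr^d$, with $C\neq0$, and $x_k=C$ for all $k\geqslant k_0$. Since $h\in L^2(\D,dA)$, we must have $d\geqslant0$.

If $d\geqslant1$, then $\nu(-1,d-1)=\nu(0,d)=C/(d+1)$. Equation \eqref{top} with $k=-1$ now reads
$$\frac{n}{n+1}\,C=\frac{d}{d+1}\,C,$$
so $d=n$.

We have proved that every nonzero $\psi$ whose Toeplitz operator commutes with $\mathbb T_\varphi$ has $d\in\{0,n\}$, and that $h_d$ is a multiple of $r^d$. The symbols $\varphi$ and $1$ have $d=n$ and $d=0$, respectively, and $h$ depends linearly on $\psi$. So we may subtract a multiple of $\varphi$ from $\psi$ to make $h_n=0$, and then a constant to make $h_0=0$. What remains still satisfies \eqref{sym}, and it can have neither $d=n$ nor $d=0$. It is therefore zero, and $\psi\in\spn\{1,\varphi\}$.
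\end{proof}

\end{document}
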